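\documentclass[a4paper,11pt]{amsart}
\usepackage[text={430pt,670pt},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\L}{\mathcal L}
\renewcommand{\O}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Dir}{\mathcal D}
\newcommand{\En}{\mathcal E}
\newcommand{\M}{\mathsf M}
\newcommand{\DD}{\mathbf D}
\newcommand{\bA}{\mathbf A}
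\newcommand{\ba}{\mathbf a}
\newcommand{\rr}{\mathbf r}
\newcommand{\La}{\Lambda}
\newcommand{\eb}{\bar\eta}
\newcommand{\eps}{\varepsilon}
\newcommand{\deff}{d_{\mathrm{eff}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\title[Strong approximation and extremes of additive functionals]
{Strong Gaussian approximation and extremes of additive functionals
for non-gradient exclusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a stationary speed-change exclusion process on $\Z^d$, reversible
for the Bernoulli measures. Its rates are elliptic and of finite range, but
need not be translation invariant. For a centered local function $f$, we couple
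the whole field $\Gamma_t(x)=\int_0^t\tau_xf(\eta_s)\dd s$ with a Gaussian field
of the same covariance. The error is smaller than the fluctuations by a power
of $t$, almost surely and uniformly over polynomially large boxes. This holds
in every dimension and degree except dimension one with degree two, where it is
false. For translation invariant rates in $d=2$, we deduce that the largest
occupation time in a diffusive box has a randomly shifted Gumbel limit, and
that the exponential of the field converges to Gaussian multiplicative chaos.
The proof uses no result from homogenization theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(\eta_t)$ be a stationary lattice gas on $\Z^d$ and let $f$ be a centered
local function. The additive functionals
\begin{equation}\label{eq.Gamma}
\Gamma_t(x):=\int_0^t\tau_xf(\eta_s)\dd s,\qquad t\ge0,\ x\in\Z^d,
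\end{equation}
include the centered occupation times of the sites. Their fluctuations have
been studied since the papers of Kipnis and Varadhan \cite{KV} and Kipnis
\cite{Kip}. For reversible exclusion they are of size $t^{3/4}$,
$\sqrt{t\log t}$ or $\sqrt t$, according to whether the effective dimension
$\deff=d\cdot\deg f$ is $1$, $2$ or larger. For speed-change models, which are
in general of non-gradient type, the Gaussian limit follows from \cite{KV,SX}
when $\deff\ge3$. It is due to Gon\c calves and Jara \cite{GJ} when $\deff=1$,
and to Gu, Yang and Zhao \cite{GYZ} when $\deff=2$.

These are weak limit theorems at a single site. They give no rate, and they do
not describe the sites where the gas accumulates most. When $\deff\le2$, their
proofs also depend on translation invariance, through the diffusion matrix.
This paper addresses all three points. Informally, we prove the following.

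\begin{theorem}\label{thm.informal}
For arbitrary local elliptic rates, and unless $(d,\deg f)=(1,2)$, the field
$\Gamma$ is pathwise equal to a Gaussian field, up to a polynomially small
relative error. For translation invariant rates and $(d,\deg f)=(2,1)$, its
maximum obeys the same limit theorem as that of the planar Gaussian free field.
\end{theorem}

\subsection{Main result}
A configuration is an element $\eta\in\{0,1\}^{\Z^d}$. For a nearest-neighbor
bond $b$, let $\eta^b$ be $\eta$ with the values at the two ends of $b$
exchanged. Put $\pi_bv(\eta):=v(\eta^b)-v(\eta)$, and let $\tau_x$ denote
translation. The generator is
\[
\L:=\sum_bc_b\,\pi_b .
\]

\begin{hypothesis}\label{hyp}
There are constants $0<c_-\le c_+$ and $\rr\ge1$ such that, for every bond $b$,
we have $c_-\le c_b\le c_+$, and $c_b$ depends only on the sites within
distance $\rr$ of $b$ other than the two ends of $b$.
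\end{hypothesis}

We call the rates \emph{homogeneous} if in addition $c_{x+b}=\tau_xc_b$. This
is assumed only where stated. Every Bernoulli measure $\nu_\rho$ is reversible.
We fix $\rho\in(0,1)$, put $\chi:=\rho(1-\rho)$, and run the process in
equilibrium under $\nu_\rho$. We also fix a nonzero local function $f$ with
$\nu_\rho(f)=0$, and write
\[
\nu_{\rho'}(f)=\sum_{n\ge1}f_n(\rho'-\rho)^n,\qquad
\deg f:=\inf\{n:f_n\ne0\}\in\{1,2,\dots,\infty\}.
\]
Set $\beta:=3/4$ if $\deff=1$, and $\beta:=1/2$ otherwise. The constants
$C,c,\delta>0$ depend only on $d,c_\pm,\rr,\rho,f$ and may change from line to
line.

\begin{theorem}[Strong approximation]\label{thm.strong}
Assume Hypothesis~\ref{hyp} and $(d,\deg f)\ne(1,2)$. The process can be
coupled with a centered Gaussian field $(G_t(x))_{t\ge0,x\in\Z^d}$, with the
same covariance as $\Gamma$, so that for all $x\in\Z^d$ and $t\ge1$,
\begin{equation}\label{eq.strong}
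\P\Big[\sup_{s\le t}|\Gamma_s(x)-G_s(x)|>t^{\beta-\delta}\Big]
\le C\exp(-t^{\delta}).
\end{equation}
In particular, for every $m$, almost surely,
$\max_{|x|\le t^m}\sup_{s\le t}|\Gamma_s(x)-G_s(x)|=O(t^{\beta-\delta})$
as $t\to\infty$.
\end{theorem}

One coupling serves for all sites and all times. The theorem applies to every
realization of disordered rates, and also to rates that have no diffusion
matrix. At a single site it gives a Berry--Esseen bound and Cram\'er-type
asymptotics. Let $\Phi$ be the standard normal distribution function.

\begin{corollary}\label{cor.BE}
Under the assumptions of Theorem~\ref{thm.strong}, uniformly in $x\in\Z^d$ and
$z\le t^{\delta}$,
\[
\P\Big[\Gamma_t(x)>z\sqrt{\var\Gamma_t(x)}\Big]
=(1-\Phi(z))\big(1+O(t^{-\delta})\big).
\]
\end{corollary}

For homogeneous rates, the diffusion matrix $\DD$ is the symmetric matrix given
by
\begin{equation}\label{eq.D}
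\chi\,z\cdot\DD z:=\inf_{v\text{ local}}\frac12\sum_{k=1}^d
\nu_\rho\Big[c_{\{0,e_k\}}\Big(z_k\big(\eta(0)-\eta(e_k)\big)
+\pi_{\{0,e_k\}}\sum_y\tau_yv\Big)^2\Big].
\end{equation}
Let $\square_N:=\{0,\dots,N-1\}^d$.

\begin{theorem}[Extremes in the critical dimension]\label{thm.max}
Let the rates be homogeneous, $d=2$ and $\deg f=1$. Put
\[
\sigma^2:=\frac{\chi f_1^2}{2\pi\sqrt{\det\DD}},\qquad
\varphi_N(x):=\frac{\Gamma_{N^2}(x)}{\sqrt2\,\sigma N}.
\]
\begin{enumerate}
\item There is a positive random variable $\mathcal Z$ such that, for all
$y\in\R$,
\[
\lim_{N\to\infty}\P\Big[\max_{x\in\square_N}\varphi_N(x)
\le2\log N-\tfrac34\log\log N+y\Big]=\E\exp\big(-\mathcal Ze^{-2y}\big).
\]
\item For $\gamma\in(0,2)$, the random measure
$N^{-2}\sum_{x\in\square_N}
\exp\big(\gamma\varphi_N(x)-\frac{\gamma^2}2\var\varphi_N(x)\big)\delta_{x/N}$
converges in law to the Gaussian multiplicative chaos on $[0,1]^2$ with
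parameter $\gamma$ and covariance kernel $\mathsf K(z-z')$, where
\[
\mathsf K(z):=\frac12\int_0^1(1-s)
\exp\Big(-\frac{z\cdot\DD^{-1}z}{4s}\Big)\frac{\mathrm ds}s .
\]
\end{enumerate}
\end{theorem}

The proof also gives $\var\Gamma_t(0)=\sigma^2t\log t+c_0t+O(t^{1-\delta})$ for
some $c_0\in\R$. Thus Theorem~\ref{thm.strong} contains the planar invariance
principle of \cite{GYZ}. Above the critical dimension, the extremes are those
of independent variables.

\begin{theorem}\label{thm.gumbel}
Let the rates be homogeneous and $\deff\ge3$. Put
$\mathsf v^2:=\lim_tt^{-1}\var\Gamma_t(0)\in(0,\infty)$, $n:=N^d$ and
$\ell_n:=\sqrt{2\log n}$. Then, for all $y\in\R$,
\[
\lim_{N\to\infty}\P\Big[\max_{x\in\square_N}\frac{\Gamma_{N^2}(x)}{\mathsf vN}
\le\ell_n+\frac{y-\frac12\log(4\pi\log n)}{\ell_n}\Big]=\exp(-e^{-y}).
\]
\end{theorem}

The two critical cases of \cite{GYZ} have the same behavior at one site, but
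not as fields. The exception in Theorem~\ref{thm.strong} cannot be removed.

\begin{theorem}\label{thm.fail}
Let the rates be homogeneous, $d=1$ and $\deg f=2$. There is no coupling with a
centered Gaussian field $G$ such that
$N^{-1}\max_{x\in\square_N}|\Gamma_{N^2}(x)-G_{N^2}(x)|\to0$ in probability.
\end{theorem}

\subsection{Related literature}
The closest work is \cite{GYZ}. It corrects a linear function of the
configuration by local correctors and shows that the bracket of the resulting
martingale concentrates. We follow the same plan. There the correctors come
from the quantitative homogenization of Funaki, Gu and Wang \cite{FGW} and of
Gu and Yang \cite{GY}, which needs homogeneous rates. Here they are built by a
different argument. Earlier single-site results for gradient models include
\cite{Set,QJS}.

Rates of convergence for the macroscopic density field were obtained by Gess
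and Konarovskyi \cite{GK1,GK2} for simple exclusion, and by Gu, Mourrat and
Nitzschner \cite{GMN} for a non-gradient model in the continuum. Strong
invariance principles for Markov processes, such as \cite{PB}, rest on
recurrence or mixing properties that an infinite conservative system does not
have. Theorem~\ref{thm.max} is a lattice gas counterpart of the most visited
site problem for planar random walk \cite{DPRZ}. Passing from a coupling to the
law of a maximum is a known strategy, used for instance for the sine-Gordon
field in \cite{BH}. The Gaussian results we need are those of Ding, Roy and
Zeitouni \cite{DRZ} and Shamov \cite{Sha}. To our knowledge,
Theorems~\ref{thm.strong} and~\ref{thm.max} are new even for simple exclusion.

We do not seek the best exponent $\delta$. We also do not treat systems out of
equilibrium, for which see \cite{XZ} and the references there.

\subsection{Outline of the proof}

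\subsubsection{Correctors without homogenization}
We correct only the nonlinear part of the current, and leave the linear part as
an inhomogeneous elliptic operator $\bA$ on $\ell^2(\Z^d)$. The corrector is a
function on finite subsets of $\Z^d$. We show that sets of diameter at most $K$
suffice to approximate it, with a polynomial rate in $K$. The argument is a
form of Widman's hole filling \cite{Wid}. Its key input is that the gradient of
a function smoothed by simple exclusion cannot concentrate on sets of small
diameter (Lemma~\ref{lem.spread}).

\subsubsection{Gaussian coupling}
After correction, the randomness consists of one vector-valued martingale per
bond. We embed each jump in a Brownian motion, following Skorokhod and Strassen
\cite{Str}. We then complete each bracket to a deterministic matrix, as in
\cite{Bol}. Distinct bonds never jump together, so this gives exactly
independent Gaussian vectors, and the errors add in $\ell^2$. Time is cut into
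blocks of polynomial length as in \cite{BP}. Duhamel's formula for $\bA$ then
expresses $\Gamma$ through the Gaussian vectors.

\subsubsection{Extremes}
For homogeneous rates, the covariance of $\Gamma_T$ differs from that of the
linear theory by an almost additive function of $T$. This determines it down to
the lattice scale, with the precision needed in \cite{DRZ}.

\subsection{Organization of the paper}
Section~\ref{sec.pre} contains the basic estimates. Section~\ref{sec.corr}
constructs the correctors, and Section~\ref{sec.couple} proves
Theorem~\ref{thm.strong}. Extremes are treated in Section~\ref{sec.ext} and the
exceptional case in Section~\ref{sec.fail}.

\section{Preliminaries}\label{sec.pre}

\subsection{Notation}
Distances on $\Z^d$ are in the supremum norm. Let
$\La_K:=[-K,K]^d\cap\Z^d$, and let $\La_K(b)$ be the set of sites within
distance $K$ of $b$. Statements about $\La_K$ apply equally to its translates.
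We write $\F(\La)$ for the functions of $\eta|_\La$, and $E_\La$ for the
conditional expectation given $\eta|_\La$. The symbols $\ip{\cdot,\cdot}$ and
$\|\cdot\|$ refer to $L^2(\nu_\rho)$ or to $\ell^2$. Put $\eb:=\eta-\rho$ and
$\eb[u]:=\sum_yu(y)\eb(y)$. For $b=\{z,z+e_k\}$, let
$\nabla_bu:=u(z+e_k)-u(z)$ and $\omega_b:=\eta(z)-\eta(z+e_k)$. Then
\[
\pi_b\eb[u]=\nabla_bu\;\omega_b,\qquad\sum_ba_b\omega_b=-\eb[\nabla^*a].
\]
We use
\[
\Dir(v):=\sum_b\|\pi_bv\|^2,\qquad
\En(v):=\frac12\sum_b\nu_\rho\big[c_b(\pi_bv)^2\big]\asymp\Dir(v),\qquad
\|g\|_{-1}:=\sup_{v\text{ local},\ \Dir(v)\le1}\ip{g,v}.
\]
Let $\Dir_K(v)$ be the part of $\Dir(v)$ coming from the bonds $b\subset\La_K$.

\subsubsection{Moments}
We write $Z=\O(a)$ if $\|Z\|_{L^p}\le Cp^Ca$ for all $p\ge1$. This notation is
compatible with sums, integrals and products. It implies
$\P[|Z|>\lambda a]\le C\exp(-\lambda^{c})$. We use two standard facts. First, a
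sum of independent centered variables bounded by $a_i$ is
$\O((\sum a_i^2)^{1/2})$. Second, by the Burkholder and Rosenthal inequalities
\cite{Bur,Hit}, a martingale is $\O(a)$ if its square bracket is $\O(a^2)$. It
is also $\O(a)$ if its predictable bracket is $\O(a^2)$ and its largest jump is
$\O(a)$.

\subsubsection{Fluxes}
A function $F$ is \emph{$b$-odd} if $F(\eta^b)=-F(\eta)$. In that case
$\ip{F,v}=-\frac12\ip{F,\pi_bv}$. A \emph{flux} is a family $F=(F_b)$ in which
$F_b$ is $b$-odd, and we put
$\nn F_p:=(\sum_b\|F_b\|_{L^p}^2)^{1/2}$. A local function $g$ is
\emph{balanced} if $\nu_{\rho'}(g)=0$ for all $\rho'$. Equivalently, $g$ has
mean zero given the number of particles in any cube on which it depends.
Local $b$-odd functions are balanced, and so is $\L h$ for local $h$.

\subsubsection{Fock space}
The functions $\phi_A:=\prod_{x\in A}\eb(x)/\sqrt\chi$, with $A\subset\Z^d$
finite, form an orthonormal basis. We write $\hat v(A):=\ip{v,\phi_A}$. The
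coefficient of $\pi_bv$ at $A$ is $\hat v(A^b)-\hat v(A)$, where $A^b$ is the
image of $A$ under the exchange. Let $\Pi$ be the projection onto the degrees
$|A|\ge2$. Let $\HH$ be the space of $w=\Pi w\in L^2$ of bounded degree, and
$V_K\subset\HH$ the closed span of the $\phi_A$ with $|A|\ge2$ and
$\operatorname{diam}A\le K$. The simple exclusion generator
$\L^0:=\sum_b\pi_b$ preserves each degree and is bounded on it. Its semigroup
is denoted by $P^0_t$.

\subsection{Localization}
If $v\in V_K$, or if $v\in\F(\La_K)$ is centered, then
\begin{equation}\label{eq.poinc}
\|v\|^2\le CK^2\,\Dir(v).
\end{equation}
Indeed, push a point of $A$ with largest first coordinate $2K+1$ steps in the
direction $e_1$. The coefficient of $v$ at the final set vanishes, and each
step is used by at most $2K+1$ initial sets. The Cauchy--Schwarz inequality
gives \eqref{eq.poinc}.

We use two reversible Markov generators on $\F(\La_K)$, namely
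$\L_K:=E_{\La_K}\L$ and $\L^0_K:=\sum_{b\subset\La_K}\pi_b$. Both have a gap of
at least $cK^{-2}$ above their kernel. For $\L_K$ this is \eqref{eq.poinc}. For
$\L^0_K$ it holds because, on a finite connected graph, exclusion has the same
gap as the random walk \cite{CLR}. If $\mathcal M$ is either generator and
$g\perp\ker\mathcal M$, then
$\|e^{t\mathcal M}g\|_\infty\le\min(1,e^{CK^d-ct/K^2})\|g\|_\infty$.
Integrating in $t$ gives
\begin{equation}\label{eq.sup}
\|\mathcal M^{-1}g\|_\infty\le CK^{d+2}\|g\|_\infty .
\end{equation}
A bound of this kind appears in \cite{FGW}.

Let $s(A)$ be either $\max_{x\in A}|x|$ or $\operatorname{diam}A$. Define the
\emph{radial} or \emph{diameter} cutoff by
$\Theta_K\phi_A:=\vartheta(A)\phi_A$, where
$\vartheta(A):=\min\{1,(2-s(A)/K)_+\}$. The radial cutoff equals
$K^{-1}\sum_{k=K}^{2K-1}E_{\La_k}$. Averages of this type were used in
\cite{GGM}.

\begin{lemma}\label{lem.cut}
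Both cutoffs satisfy
\[
\sum_b\|\pi_b\Theta_Kv-\Theta_K\pi_bv\|^2\le CK^{-2}\big(\|v\|^2+\Dir(v)\big),
\qquad
\Dir(\Theta_Kv)\le C\big(\Dir(v)+K^{-2}\|v\|^2\big).
\]
For the radial cutoff, $\Dir(v)$ may be replaced by $\Dir_{2K}(v)$.
\end{lemma}

\begin{proof}
The coefficient of the commutator at $A$ is
$(\vartheta(A^b)-\vartheta(A))\hat v(A^b)$. The first factor is at most $1/K$
in absolute value, and it vanishes if $s(A)=s(A^b)$. Otherwise, let $A'$ be the
one of $A,A^b$ with the larger value of $s$. Then
$\hat v(A^b)^2\le2\hat v(A')^2+2(\hat v(A^b)-\hat v(A))^2$. For a given $A'$,
at most $2d$ bonds decrease $s$, since the point that moves must be the only
one in an extreme position. This proves the first bound, and the second
follows. In the radial case, $\pi_b\Theta_Kv$ and $\Theta_K\pi_bv$ vanish
unless $b\subset\La_{2K}$.
\end{proof}

\begin{lemma}\label{lem.loc}
Let $g\in\F(\La_K)$ be balanced, and put
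$\eps:=\sup\{\ip{g,v}:v\in\F(\La_{2K}),\ \Dir(v)\le1\}$. There is a flux $F$,
depending linearly on $g$, with $F_b\in\F(\La_{2K})$, such that
\[
g=\sum_{b\subset\La_{2K}}F_b,\qquad\nn F_2\le C\eps,\qquad
\nn F_\infty\le CK^C\|g\|_\infty .
\]
In particular $\eps\le\|g\|_{-1}\le C\eps\le CK\|g\|$.
\end{lemma}

\begin{proof}
Since $g$ is balanced, we can solve $\L^0_{2K}v=g$ with $v\perp\ker\L^0_{2K}$.
Put $F_b:=\pi_bv$ for $b\subset\La_{2K}$, and $F_b:=0$ otherwise. The bound on
$\nn F_\infty$ follows from \eqref{eq.sup}. The gap gives
$\|v\|^2\le CK^2\Dir_{2K}(v)$. With the radial cutoff, Lemma~\ref{lem.cut}
yields
\[
\tfrac12\Dir_{2K}(v)=-\ip{g,v}=-\ip{g,\Theta_Kv}
\le\eps\,\Dir(\Theta_Kv)^{1/2}\le C\eps\,\Dir_{2K}(v)^{1/2}.
\]
So $\nn F_2\le C\eps$. Finally, $\|g\|_{-1}\le\nn F_2$, and
$\eps\le CK\|g\|$ by \eqref{eq.poinc}.
\end{proof}

\subsection{Time integrals}
Let $\mathcal N_b$ count the exchanges across $b$. For a finitely supported
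flux of local functions, define the martingale
\[
\M_T(F):=\sum_b\int_0^TF_b(\eta_{s-})
\big(\mathrm d\mathcal N_b(s)-c_b(\eta_s)\dd s\big).
\]
For local $v$, Dynkin's formula reads
$v(\eta_T)-v(\eta_0)=\int_0^T\L v(\eta_s)\dd s+\M_T(\pi v)$. From now on we
often omit the argument $\eta_s$ in time integrals.

\begin{lemma}\label{lem.LZ}
If $\int_0^T\sum_bF_b^2\dd s=\O(a^2)$ and $\sup_b\|F_b\|_\infty\le Ca$, then
$\M_T(F)$ and $\int_0^T\sum_bF_b\dd s$ are $\O(a)$. In particular, both are
$\O((1+T)^{1/2}\nn F_\infty)$.
\end{lemma}

\begin{proof}
The bound on $\M_T(F)$ is Rosenthal's inequality. For the integral we use the
decomposition of Lyons and Zheng \cite{LZ}. Let $\M^*$ be the same functional
of the time-reversed path, which has the same law. Since $F_b/c_b$ is $b$-odd,
the jumps cancel in the sum
$\M_T(F/c)+\M^*_T(F/c)=-2\int_0^T\sum_bF_b\dd s$.
\end{proof}

By approximation, the last bound extends to the fluxes $(a_b\omega_b)$ with
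$a\in\ell^2$.

\begin{lemma}\label{lem.avg}
There is $\kappa_0\in(0,\frac12]$ such that the following holds for $T,R\ge1$.
If $g\in\F(\La_R)$, then
\begin{equation}\label{eq.avg}
\int_0^Tg\dd s=T\nu_\rho(g)+\O\big(R^CT^{1-\kappa_0}\|g\|_\infty\big).
\end{equation}
If $F$ is a finitely supported flux with $F_b\in\F(\La_R(b))$, then
\begin{equation}\label{eq.small}
\int_0^T\sum_bF_b\dd s
=\O\big(T^{1/2}\nn F_2+R^CT^{(1-\kappa_0)/2}\nn F_\infty\big).
\end{equation}
\end{lemma}

\begin{proof}
Assume $|g|\le1$. Let $g'$ be the average of $n$ translates of $g$ with
disjoint supports in $\La_{CnR}$. Then $g'-\nu_\rho(g)=\O(n^{-1/2})$. The
function $g-g'$ is balanced. By Lemmas~\ref{lem.loc} and~\ref{lem.LZ}, its
integral is $\O((nR)^{C_0}T^{1/2})$ for some $C_0\ge1$. The choice
$n=\lceil T^{1/(4C_0)}\rceil$ gives \eqref{eq.avg}. For \eqref{eq.small}, apply
\eqref{eq.avg} to each $F_b^2$ and use Lemma~\ref{lem.LZ}.
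\end{proof}

The next lemma is a version of the multiscale replacement of \cite{GJ,GJS}. For
$n\ge2$ and $K$ a power of two, let $Q_{n,K}$ be the product over
$j=1,\dots,n$ of the averages of $\eb$ on the disjoint cubes
$4^jKe_1+[0,K)^d$. Then $Q_{n,K}=\O(K^{-nd/2})$ and
$\nu_{\rho'}(Q_{n,K})=(\rho'-\rho)^n$. Hence, for every power of two $L$,
\begin{equation}\label{eq.fdec}
\tilde f:=f-f_1\eb(0)=g_L+\sum_{n\ge2}f_nQ_{n,L},
\end{equation}
where the sum is finite and $g_L\in\F(\La_{CL})$ is balanced, with
$|g_L|\le C$. Below, $n$ ranges over the terms of this sum.

\begin{lemma}\label{lem.mono}
We have $Q_{n,K}-Q_{n,2K}=\sum_bF_b$ for a flux carried by at most $CK^d$
bonds, with $\sum_bF_b^2=\O(K^{2-nd})$ and $|F_b|\le CK^{1/2}$. For $T\ge2$,
$L\le\sqrt T$ and $x\in\Z^d$,
\[
\int_0^T\tau_xQ_{n,L}\dd s=
\begin{cases}\O(T^{1/2}L^{-1/2})&\text{if }nd\ge3,\\
\O(T^{1/2}\log T)&\text{if }nd=2.\end{cases}
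\]
In particular $\int_0^T\tau_x\tilde f\dd s=\O(T^{1/2}\log T)$.
\end{lemma}

\begin{proof}
Change one factor at a time. The $j$-th cubes at the scales $K$ and $2K$ both
lie in $H_j:=[4^jK,4^{j+1}K)\times[0,2K)^{d-1}$, and these boxes are disjoint.
The difference of the two averages is $\eb[u]$, where $u$ has sum zero on $H_j$
and $\|u\|\le CK^{-d/2}$. By the Poincar\'e inequality on $H_j$, it equals
$\sum_{b\subset H_j}a_b\omega_b$ with $\|a\|\le CK^{1-d/2}$. The other $n-1$
factors do not depend on $H_j$. Each is bounded by $1$ and is $\O(K^{-d/2})$.
This gives the flux.

By Lemma~\ref{lem.LZ}, the integral of $\tau_x(Q_{n,K}-Q_{n,2K})$ is
$\O(T^{1/2}K^{1-nd/2}+K^{1/2})$. Sum this over the dyadic scales from $L$ to
$K\asymp\sqrt T$. At the last scale use the trivial bound $\O(T^{1-nd/4})$. The
final claim follows from \eqref{eq.fdec} with $L=1$ and
Lemmas~\ref{lem.loc} and~\ref{lem.LZ}.
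\end{proof}

\section{Local correctors without homogenization}\label{sec.corr}

\subsection{Balanced functions}

\begin{proposition}\label{prop.bal}
Let $g\in\F(\La_L)$ be balanced, with $|g|\le1$. There are $R\le CL^C$, a
function $h\in\F(\La_R)$ and a flux $F$ with $F_b\in\F(\La_R)$ such that
\[
g+\L h=\sum_{b\subset\La_R}F_b,\qquad\nn F_2\le CL^{-1},\qquad
\|h\|_\infty+\nn F_\infty\le CL^C .
\]
\end{proposition}

\begin{proof}
For $K\ge L+\rr+1$, let $I(K)$ be the maximum of $2\ip{g,v}-\En(v)$ over
$\F(\La_K)$. It is attained at $h_K:=(-\L_K)^{-1}g$. It increases to a limit
$I(\infty)\le CL^2$, by Lemma~\ref{lem.loc}. The residual $r_K:=g+\L h_K$ is
balanced and belongs to $\F(\La_{2K})$. For local $v$,
\[
2\ip{g,h_K+v}-\En(h_K+v)=I(K)+2\ip{r_K,v}-\En(v).
\]
It follows that $I(\infty)-I(K)\asymp\|r_K\|_{-1}^2$. It also follows that
$\ip{r_K,v}^2\le(I(4K)-I(K))\En(v)$ for $v\in\F(\La_{4K})$.
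Lemma~\ref{lem.loc} now gives $I(\infty)-I(K)\le C(I(4K)-I(K))$, that is,
\[
I(\infty)-I(4K)\le(1-c)\big(I(\infty)-I(K)\big).
\]
After $C(1+\log L)$ iterations we reach $K\le CL^C$ with
$\|r_K\|_{-1}\le L^{-1}$. Take $h:=h_K$, and apply \eqref{eq.sup} and
Lemma~\ref{lem.loc}.
\end{proof}

\subsection{Hole filling in Fock space}
Correcting the current bond by bond with Proposition~\ref{prop.bal} would cost
a volume factor when the errors are added. We need an estimate in operator
norm instead. It rests on the following lemma.

\begin{lemma}\label{lem.spread}
For $v\in\HH$ and integers $K\ge k\ge1$, the function $v':=P^0_{K^2}v$
satisfies
\[
\sum_b\big\|E_{\La_k(b)}\pi_bv'\big\|^2\le C\,\frac kK\,\Dir(v).
\]
\end{lemma}

\begin{proof}
\step{Step 1: second derivatives.}
We claim that every $w$ of bounded degree satisfies
\begin{equation}\label{eq.H2}
\sum_{(b,b'):\,b\cap b'=\emptyset}\|\pi_{b'}\pi_bw\|^2\le4\|\L^0w\|^2 .
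\end{equation}
This is a local gap argument in the manner of Knabe \cite{Kna}. A special case
in $d=1$ is used in \cite[Section~5]{GYZ}. We may assume that $w$ is local. The
random walk on a star has gap $1$, and so does exclusion on a star \cite{CLR}.
Hence, for every site $x$,
\[
\Big\|\sum_{b\ni x}\pi_bw\Big\|^2\ge-\sum_{b\ni x}\ip{w,\pi_bw}
=\frac12\sum_{b\ni x}\|\pi_bw\|^2 .
\]
When we sum over $x$, each pair $b=b'$ is counted twice on the left, and the
right side becomes $\Dir(w)$. Therefore
$\sum_{b\cap b'\ne\emptyset}\ip{\pi_bw,\pi_{b'}w}\ge0$. For disjoint bonds, the
operators commute and $\pi_b^2=-2\pi_b$, so
$\ip{\pi_bw,\pi_{b'}w}=\frac14\|\pi_{b'}\pi_bw\|^2$. Expanding $\|\L^0w\|^2$
proves \eqref{eq.H2}.

\step{Step 2: moving a second particle away.}
Fix $b=\{x,y\}$. For finite $B\subset\Z^d\setminus b$, put
$g(B):=\hat v'(B\cup\{x\})-\hat v'(B\cup\{y\})$. Then $g(\emptyset)=0$, because
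$v'\in\HH$. Moreover $\|\pi_bv'\|^2=2\sum_Bg(B)^2$, and
$\|\pi_{b'}\pi_bv'\|^2=2\sum_B(g(B^{b'})-g(B))^2$ for $b'$ disjoint from $b$.

Let $B\subset\La_k(b)\setminus b$ be nonempty. Push a point of $B$ with largest
first coordinate in the direction $e_1$. If that ray meets $b$, push instead a
point with smallest first coordinate in the direction $-e_1$; this ray then
avoids $b$. We obtain sets $B=B_0,B_1,\dots,B_K$, and
\[
g(B)^2\le\frac2K\sum_{i=1}^Kg(B_i)^2
+2K\sum_{i=1}^K\big(g(B_i)-g(B_{i-1})\big)^2 .
\]
A given set is of the form $B_i$, $i\ge1$, for at most $Ck$ pairs $(B,i)$.
Indeed, the point that has moved is its unique extreme point in the direction
of motion, and it started in $\La_k(b)$. Summing over $B$ and $b$ and using
\eqref{eq.H2}, we get
\[
\sum_b\|E_{\La_k(b)}\pi_bv'\|^2\le C\frac kK\Dir(v')+CkK\|\L^0v'\|^2 .
\]
The spectral theorem gives $\Dir(v')\le\Dir(v)$ and
$\|\L^0v'\|^2\le K^{-2}\Dir(v)$.
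\end{proof}

For $a\in\ell^2$ indexed by the bonds, and $w\in\HH$, define
\[
\Q(a,w):=\frac12\sum_b\nu_\rho\big[c_b(a_b\omega_b+\pi_bw)^2\big],\qquad
\Q_*(a):=\inf_{w\in\HH}\Q(a,w).
\]

\begin{lemma}\label{lem.hole}
There is $\alpha_0>0$ with the following property. For all $a\in\ell^2$ and
$K\ge1$, some $w\in\HH$ satisfies
\[
\Q(a,w)\le\Q_*(a)+CK^{-\alpha_0}\|a\|^2,\qquad\Dir(w)\le C\|a\|^2,\qquad
\|w\|\le CK\|a\| .
\]
\end{lemma}

\begin{proof}
Let $\|a\|=1$ and $K_j:=6^j\rr$. By \eqref{eq.poinc}, $\Q(a,\cdot)$ has a
minimizer $w_j$ on $V_{K_j}$, with $\Dir(w_j)\le C$ and $\|w_j\|\le CK_j$. The
minimal values $q_j$ decrease to $\Q_*(a)$, since local functions are dense in
each degree. It suffices to show that the convergence is exponential in $j$.

Put $\eps_0:=1$ and $\eps_j:=q_{j-1}-q_j=\En(w_j-w_{j-1})$ for $j\ge1$. Let
\[
F^j_b:=c_b(a_b\omega_b+\pi_bw_j)\in\F(\La_{K_j}(b)),\qquad
r_j(v):=\frac12\sum_b\ip{F^j_b,\pi_bv}.
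\]
Since $\Q(a,w_j+v)=q_j+2r_j(v)+\En(v)$, we have
\begin{equation}\label{eq.gal}
\sum_{i>j}\eps_i=\sup_{v\in\HH}\frac{r_j(v)^2}{\En(v)},\qquad
\eps_{j+1}=\sup_{v\in V_{K_{j+1}}}\frac{r_j(v)^2}{\En(v)} .
\end{equation}
Take $v\in\HH$ with $\Dir(v)=1$. Split it as $v=v'+v''$, where
$v':=P^0_{K_j^2}v$.

The spectral theorem gives $\|v''\|\le K_j$ and $\Dir(v'')\le1$. The functional
$r_j$ involves only sets of diameter at most $2K_j+1\le3K_j$. So
$r_j(v'')=r_j(\Theta_{3K_j}v'')$ for the diameter cutoff, and
$\Theta_{3K_j}v''\in V_{K_{j+1}}$. Lemma~\ref{lem.cut} and \eqref{eq.gal} give
$r_j(v'')^2\le C\eps_{j+1}$.

To treat $v'$, write $F^j=\sum_{i=0}^j(F^i-F^{i-1})$, with $F^{-1}:=0$. The
$i$-th term has $\nn\cdot_2^2\le C\eps_i$, and its component at $b$ belongs to
$\F(\La_{K_i}(b))$. With $\theta:=6^{-1/2}$, Lemma~\ref{lem.spread} gives
$|r_j(v')|\le C\sum_{i\le j}\theta^{j-i}\eps_i^{1/2}$.

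Put $S_j:=\sum_{i\le j}\theta^{j-i}\eps_i$. The two bounds and the
Cauchy--Schwarz inequality yield
\[
\sum_{i>j}\eps_i\le C(\eps_{j+1}+S_j).
\]
Since $S_{j+1}=\theta S_j+\eps_{j+1}$, the sequence
$Y_j:=\sum_{i>j}\eps_i+\frac12S_j$ satisfies
\[
Y_j-Y_{j+1}=\tfrac12\eps_{j+1}+\tfrac{1-\theta}2S_j\ge cY_j .
\]
As $Y_0\le C$, we conclude that $q_j-\Q_*(a)\le Y_j\le Ce^{-cj}$.
\end{proof}

\subsection{The effective operator}
Give the space of fluxes the squared norm
$\frac12\sum_b\nu_\rho[c_bF_b^2]$. Then $\Q_*(a)$ is the squared distance from
$(a_b\omega_b)$ to the subspace $\{\pi w:w\in\HH\}$. Let $\Psi^a$ be the
component of $(a_b\omega_b)$ orthogonal to that subspace. Then
\begin{equation}\label{eq.a}
\Q_*(a)=\chi\ip{a,\ba a},\qquad\text{where}\quad
(\ba a)_b:=\frac1{2\chi}\nu_\rho[c_b\omega_b\Psi^a_b].
\end{equation}
The operator $\ba$ is symmetric. We have $c_-\le\ba\le c_+$, because
$\|\omega_b\|^2=2\chi$ and $\omega_b\perp\pi_bw$. We define the \emph{effective
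operator}
\[
\bA:=\nabla^*\ba\nabla\quad\text{on }\ell^2(\Z^d).
\]
For finitely supported $a$, let $J(a):=\sum_ba_bc_b\omega_b$, so that
$\L\eb[u]=J(\nabla u)$. For local $w\in\HH$, expanding $\Q(a,w+v)$ in
$v\in\HH$ shows that
\begin{equation}\label{eq.excess}
\nn{(a_b\omega_b+\pi_bw)_b-\Psi^a}_2^2\asymp\Q(a,w)-\Q_*(a)
\asymp\|\Pi(J(a)+\L w)\|_{-1}^2 .
\end{equation}

\begin{proposition}\label{prop.corr}
There is $\alpha>0$ such that, for every integer $L>\rr$, there are linear maps
sending a finitely supported $a$ to a function $w(a)\in\HH$, a flux $F(a)$ and
a bond function $\ba_La$, with
\begin{gather}
J(a)+\L w(a)=\sum_b(\ba_La)_b\,\omega_b+\sum_bF_b(a),\label{eq.FD}\\
\nn{F(a)}_2+\|(\ba_L-\ba)a\|+\big(\Q(a,w(a))-\Q_*(a)\big)^{1/2}
\le CL^{-\alpha}\|a\| .\label{eq.FDrate}
\end{gather}
If $a$ is the indicator of a bond $e$, then $\psi_e:=w(a)$ and all $F_b(a)$
belong to $\F(\La_{CL}(e))$ and are bounded by $CL^C$. In that case $F_b(a)$
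and $(\ba_La)_b$ vanish unless $b\subset\La_{CL}(e)$.
\end{proposition}

\begin{proof}
Partition $\Z^d$ into translates of $\La_L$. Assign each bond $\{z,z+e_k\}$ to
the cube containing $z$.

\step{Step 1: one cube.}
Let $a$ be carried by the bonds assigned to $\La_L$, with $\|a\|=1$. Let $w(a)$
minimize $\Q(a,\cdot)$ over $\HH\cap\F(\La_{4L})$. It depends linearly on $a$.
To estimate the minimum, take $w$ from Lemma~\ref{lem.hole} with $K=\sqrt L$,
and let $\Theta:=\Theta_{2L}$ be the radial cutoff. Then
\[
a_b\omega_b+\pi_b\Theta w
=\Theta(a_b\omega_b+\pi_bw)+(\pi_b\Theta-\Theta\pi_b)w .
\]
By Lemma~\ref{lem.cut}, the last term has $\nn\cdot_2\le CL^{-1/2}$. On $b$-odd
functions, $E_{\La_k}$ commutes with multiplication by $\sqrt{c_b}$ for all but
$C$ values of $k$. This is clear if $\La_\rr(b)\subset\La_k$, and both
compositions vanish if $b\cap\La_k=\emptyset$. Since $\Theta$ is a contraction,
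$\|\sqrt{c_b}\,\Theta F\|\le(1+C/L)\|\sqrt{c_b}\,F\|$ for $b$-odd $F$. Hence,
for some $\alpha>0$,
\begin{equation}\label{eq.onecube}
\Q(a,w(a))\le\Q(a,\Theta w)\le\Q(a,w)+CL^{-1/2}\le\Q_*(a)+CL^{-2\alpha}.
\end{equation}

Define
\begin{equation}\label{eq.aL}
(\ba_La)_b:=\frac1{2\chi}\nu_\rho\big[c_b\omega_b(a_b\omega_b+\pi_bw(a))\big],
\end{equation}
so that $\|\ba_La\|\le C$. Testing against $\eb[u]$ shows that the degree one
part of $J(a)+\L w(a)$ is $\sum_b(\ba_La)_b\omega_b$. The remaining part
$r:=\Pi(J(a)+\L w(a))$ is a sum of odd functions, so it is balanced. It belongs
to $\F(\La_{5L})$. By \eqref{eq.excess} and \eqref{eq.onecube},
$\|r\|_{-1}\le CL^{-\alpha}$.

Minimality gives $E_{\La_{4L}}r=0$, that is,
\[
\L_{4L}w(a)=E_{\La_{4L}}\Big[\sum_b(\ba_La)_b\omega_b-J(a)\Big].
\]
The right side is bounded by $CL^{d/2}$. By \eqref{eq.sup}, $w(a)$ is bounded
by $CL^C$, and then so is $r$. Let $F(a)$ be the flux that Lemma~\ref{lem.loc}
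associates with $r$. Then \eqref{eq.FD} holds and
$\nn{F(a)}_2\le CL^{-\alpha}$.

\step{Step 2: summation.}
Do the same in every cube, and extend the three maps by linearity. The
identities \eqref{eq.FD} and \eqref{eq.aL} persist. The enlarged cubes have
bounded overlap, so $\nn{F(a)}_2\le CL^{-\alpha}\|a\|$ for all $a$. Therefore
$\|\Pi(J(a)+\L w(a))\|_{-1}\le CL^{-\alpha}\|a\|$. Now \eqref{eq.excess} bounds
the third term in \eqref{eq.FDrate}. It also bounds the second, on comparing
\eqref{eq.a} with \eqref{eq.aL}.
\end{proof}

\section{Gaussian coupling}\label{sec.couple}

A \emph{Gaussian space} is a closed subspace $\G\subset L^2$ of centered
Gaussian variables. We write $Z\in\G+\O(a)$ if $Z-G=\O(a)$ for some $G\in\G$.
One may then take $G$ to be the orthogonal projection of $Z$, since a Gaussian
variable of variance at most $Ca^2$ is $\O(a)$. Hence this relation is stable
under sums, integrals and $L^2$ limits.

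\subsection{Embedding of the bond martingales}

\begin{lemma}\label{lem.embed}
Let $T\ge2$ and $R\ge\rr$. For each bond $b$, let $\theta_b$ be a $b$-odd
function of $\eta|_{\La_R(b)}$ with values in the unit ball of $\R^n$. Put
$\M_b:=\int_0^T\theta_b(\eta_{s-})(\mathrm d\mathcal N_b-c_b\dd s)$. The path
$(\eta_s)_{0\le s\le T}$ can be coupled with independent centered Gaussian
vectors $(W_b)$, independent of $\eta_0$, so that for all finitely supported
families $(a_b)$ in $\R^n$,
\[
\sum_ba_b\cdot(\M_b-W_b)=\O\big(nR^CT^{1/2-\kappa_0/4}\|a\|\big).
\]
\end{lemma}

\begin{proof}
\step{Step 1: a graphical construction with Brownian marks.}
Give each bond a Poisson clock of rate $c_+T$. Mark each ring with an
independent standard Brownian motion $B$. At a ring of $b$ at time $s$, put
$p:=c_b(\eta_{s-})/(c_+T)\le1/T$ and $\theta:=\theta_b(\eta_{s-})$. Let $\zeta$
be the exit time of $B$ from $(-p,1-p)$. Perform the exchange if $B_\zeta=1-p$,
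which has probability $p$. This is a graphical construction of the process.
Given the past, $\E\zeta=p(1-p)$ and $\E\zeta^2\le Cp$, and $\zeta$ has
exponential tails. In the sums below, $\sum^b$ runs over the rings of $b$ in
$[0,T]$.

Let $\M'_b:=\sum^b\theta B_\zeta$. Then $\M_b-\M'_b$ is the compensated sum of
the jumps $p\theta$, which occur at rate $c_+T$. So
$\sum_ba_b\cdot(\M_b-\M'_b)$ is a martingale with predictable bracket at most
$c_+\|a\|^2$ and jumps at most $\|a\|$. It is therefore $\O(\|a\|)$.

\step{Step 2: the bracket.}
Let $S_b:=\sum^b\zeta\,\theta\theta^\top$ and
$\Sigma_b:=\nu_\rho[c_b\theta_b\theta_b^\top]$. The compensator of $S_b$ is
$\int_0^T(1-p)c_b\theta_b\theta_b^\top\dd s$. Each entry of the compensated sum
has predictable bracket at most $CT$. Its largest jump is $\O(\sqrt T)$, since
the expected number of rings is $c_+T^2$. So it is $\O(\sqrt T)$. With
\eqref{eq.avg}, we obtain in operator norm
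\[
\|S_b-T\Sigma_b\|=\O(\eps T^{-\kappa_0/2}),\qquad
\eps:=n^2R^CT^{1-\kappa_0/2}.
\]
Put $U_b:=T\Sigma_b+\eps\,\mathrm{Id}$. The event
$\mathcal B_b:=\{\|S_b-T\Sigma_b\|>\eps\}$ satisfies
$\mathbf 1_{\mathcal B_b}\le(\|S_b-T\Sigma_b\|/\eps)^j$ for every $j$. Hence
$\mathbf 1_{\mathcal B_b}=\O(T^{-2})$.

\step{Step 3: completion of the bracket.}
Go through the rings of $b$ in order. At each one, let $\zeta'$ be the largest
time in $[0,\zeta]$ that keeps the running sum of the matrices
$\zeta'\theta\theta^\top$ below $U_b$. Given the past, $\zeta'$ is a stopping
time of the mark, and it is bounded if $\theta\ne0$. Outside $\mathcal B_b$ we
have $\zeta'=\zeta$ at every ring. With independent standard Gaussian vectors
$\xi_b$, define
\[
\M''_b:={\sum}^b\theta B_{\zeta'},\qquad
S''_b:={\sum}^b\zeta'\theta\theta^\top\le U_b,\qquad
W_b:=\M''_b+(U_b-S''_b)^{1/2}\xi_b .
\]
Let $(\lambda_b)$ be finitely supported. List the rings of the bonds in its
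support in chronological order. By optional stopping, each factor
$\exp\big(i(\lambda_b\cdot\theta)B_{\zeta'}
+\frac12(\lambda_b\cdot\theta)^2\zeta'\big)$ has conditional mean one. The
partial products are uniformly bounded, since $S''_b\le U_b$. Therefore
\[
\E\Big[\exp\sum_b\big(i\lambda_b\cdot\M''_b
+\tfrac12\lambda_b\cdot S''_b\lambda_b\big)\Bigm|\eta_0\Big]=1 .
\]
Integrating over the $\xi_b$ gives
$\E[\exp(i\sum\lambda_b\cdot W_b)\mid\eta_0]
=\exp(-\frac12\sum\lambda_b\cdot U_b\lambda_b)$. So the $W_b$ are independent
Gaussian vectors, and they are independent of $\eta_0$.

\step{Step 4: the errors.}
The sum $\sum_ba_b\cdot(\M'_b-\M''_b)$ is a martingale. Its square bracket is
at most $\sum_b|a_b|^2\mathbf 1_{\mathcal B_b}\#\{\text{rings of }b\}$, which
is $\O(\|a\|^2)$. The sum $\sum_ba_b\cdot(W_b-\M''_b)$ is conditionally
Gaussian, with variance at most
\[
\sum_b|a_b|^2\|U_b-S''_b\|
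\le\sum_b|a_b|^2\big(2\eps+c_+T\mathbf 1_{\mathcal B_b}\big)=\O(\eps\|a\|^2).
\]
Together with Step 1, this proves the lemma.
\end{proof}

\subsection{One time block}
From now until Section~\ref{sec.fail}, we assume $(d,\deg f)\ne(1,2)$. Extend
the stationary process to all real times. For $u\in\ell^2(\Z^d)$ and $s\in\R$,
put
\[
X_s(u):=\eb_s[u]-\eb_0[u]+\int_0^s\eb_r[\bA u]\dd r .
\]
This is the noise in the equation $\partial_s\eb=-\bA\eb+\partial_sX$. By
Dynkin's formula, $X_s(u)$ is the sum of $\M_s(\nabla u\,\omega)$ and the
integral of $\sum_b(c_b\nabla_bu-(\ba\nabla u)_b)\omega_b$. So
Lemma~\ref{lem.LZ} gives
\begin{equation}\label{eq.Xapriori}
X_{s'}(u)-X_s(u)=\O\big((1+|s'-s|)^{1/2}\|\nabla u\|\big).
\end{equation}

\begin{proposition}\label{prop.block}
There is $\kappa>0$ with the following property. For every $T\ge1$, the path
$(\eta_s)_{0\le s\le T}$ can be coupled with a separable Gaussian space $\G$,
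independent of $\eta_0$, so that for all $u\in\ell^2$ and $x\in\Z^d$,
\[
X_T(u)\in\G+\O\big(T^{1/2-\kappa}\|\nabla u\|\big),\qquad
\int_0^T\tau_x\tilde f\dd s\in\G+\O\big(T^{\beta-\kappa}\big).
\]
\end{proposition}

\begin{proof}
Let $L$ be the largest power of two not exceeding $T^{\gamma_0}$, where
$\gamma_0\in(0,\frac12)$ is chosen below. For bounded $T$ we may take
$\G=\{0\}$, so we assume $L>\rr$. Take $w$ and $\psi_e$ from
Proposition~\ref{prop.corr}. Apply Proposition~\ref{prop.bal} to a constant
multiple of each $\tau_xg_L$, where $g_L$ is defined by \eqref{eq.fdec}. This
gives $h_x$ and a flux $F^x$ with $\tau_xg_L+\L h_x=\sum_bF^x_b$.

Let $\theta_b$ list $\omega_b$ and the nonzero functions among the
$\pi_b\psi_e$ and $\pi_bh_x$. Divide it by a constant of size $CL^C$ so that it
takes values in the unit ball. Its dimension and its range are at most $CL^C$.
Let $\G$ be spanned by the coordinates of the vectors $W_b$ of
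Lemma~\ref{lem.embed}. Choose $\gamma_0$ so small that every factor $L^C$ below
is at most $T^{\kappa_0/8}$.

By density, we may assume that $u$ is finitely supported. Put $a:=\nabla u$ and
$v:=\eb[u]+w(a)$. Dynkin's formula and \eqref{eq.FD} give
\[
X_T(u)=\M_T(\pi v)-\big[w(a)(\eta_s)\big]_{s=0}^{s=T}
+\int_0^T\sum_b\Big(\big((\ba_L-\ba)a\big)_b\,\omega_b+F_b(a)\Big)\dd s .
\]
The first term is of the form $\sum_ba'_b\cdot\M_b$, with
$\|a'\|\le CL^C\|a\|$. So it belongs to $\G+\O(L^CT^{1/2-\kappa_0/4}\|a\|)$.
The second term is $\O(L^C\|a\|)$, because $w(a)=\sum_ea_e\psi_e$ is a sum of
centered variables with range of dependence $CL$. By Lemma~\ref{lem.LZ},
\eqref{eq.small} and \eqref{eq.FDrate}, the third term is
$\O\big((T^{1/2}L^{-\alpha}+L^CT^{(1-\kappa_0)/2})\|a\|\big)$. This proves the
first claim.

In the same way,
\[
\int_0^T\tau_x\tilde f\dd s=\M_T(\pi h_x)-\big[h_x(\eta_s)\big]_{s=0}^{s=T}
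+\int_0^T\sum_bF^x_b\dd s+\sum_{n\ge2}f_n\int_0^T\tau_xQ_{n,L}\dd s .
\]
The first three terms belong to
$\G+\O(L^CT^{1/2-\kappa_0/4}+T^{1/2}L^{-1})$. By Lemma~\ref{lem.mono}, the
terms with $nd\ge3$ are $\O(T^{1/2}L^{-1/2})$. A term with $nd=2$ is
$\O(T^{1/2}\log T)$. It is present only if $d=1$ and $f_2\ne0$. In that case
our assumption forces $\deg f=1$, so that $\beta=3/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.strong}}
Fix an odd integer $m\ge2/\kappa$, and cut $\R$ at the times $k^m$, $k\in\Z$.
For each block, sample the Gaussian variables of
Proposition~\ref{prop.block} from their conditional law given the path in that
block. Do this independently for different blocks, given the process. By the
Markov property, the variables of a block are independent of the path before
that block and of the variables of all earlier blocks. So they are all jointly
Gaussian. Let $\G_+$ and $\G_-$ be the Gaussian spaces generated by the blocks
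in $[0,\infty)$ and $(-\infty,0]$. Then $\G:=\G_-\oplus\G_+$ is a Gaussian
space, and $\G_+$ is independent of $\eta_0$.

Write $\ip s:=2+|s|$. Between $0$ and $s$ there are at most $C\ip s^{1/m}$
blocks, each of length at most $C\ip s^{1-1/m}$. Apply
Proposition~\ref{prop.block} to the complete blocks. Apply \eqref{eq.Xapriori}
and Lemma~\ref{lem.mono} to the incomplete one. With $\delta_0:=1/(3m)$, we
obtain
\begin{align}
X_s(u)&\in\G_\pm+\O\big(\ip s^{1/2-\delta_0}\|\nabla u\|\big)
&&\text{for }\pm s\ge0,\label{eq.Xglobal}\\
\int_0^t\tau_x\tilde f\dd s&\in\G_++\O\big(\ip t^{\beta-\delta_0}\big)
&&\text{for }t\ge0.\label{eq.fglobal}
\end{align}
Put $p^x_r:=e^{-r\bA}\delta_x$ and $u^x_t:=\int_0^tp^x_r\dd r$.

\begin{proposition}\label{prop.rep}
For all $t\ge0$ and $x\in\Z^d$,
\[
\Gamma_t(x)-f_1\eb_0[u^x_t]\in\G_++\O\big(\ip t^{\beta-\delta}\big),\qquad
f_1\eb_0[u^x_t]\in\G_-+\O\big(\ip t^{\beta-\delta}\big).
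\]
\end{proposition}

\begin{proof}
By \eqref{eq.fglobal} we may assume $f_1\ne0$, and we only have to treat
$\int_0^t\eb_s(x)\dd s$. Let $\mathsf b(r):=\ip r^{1/4}$ if $d=1$, and
$\mathsf b(r):=(\log\ip r)^{1/2}$ if $d\ge2$. Since
$\bA\ge c_-\nabla^*\nabla$, we have
$\ip{\delta_x,(\ip r^{-1}+\bA)^{-1}\delta_x}\le C\mathsf b(r)^2$. On the
bounded spectrum of $\bA$ we have
$\lambda^{1+2j}e^{-2r\lambda}\le C\ip r^{-2-2j}(\ip r^{-1}+\lambda)^{-1}$ for
$j=0,1$. Therefore
\begin{equation}\label{eq.heat}
\|\nabla\bA^jp^x_r\|\le C\ip r^{-1-j}\,\mathsf b(r),\qquad j=0,1.
\end{equation}

Let $s\mapsto v_s$ be a $C^1$ curve in $\ell^2$. Differentiating
$\eb_s[v_s]-X_s(v_s)$ gives
\begin{equation}\label{eq.duhamel}
\Big[\eb_s[v_s]-X_s(v_s)\Big]_{s=s_0}^{s=s_1}
=\int_{s_0}^{s_1}\big(\eb_s[\partial_sv_s-\bA v_s]-X_s(\partial_sv_s)\big)\dd s .
\end{equation}
With $v_s=u^x_{t-s}$ on $[0,t]$, this becomes
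\[
\int_0^t\eb_s(x)\dd s=\eb_0[u^x_t]+\int_0^tX_s(p^x_{t-s})\dd s .
\]
By \eqref{eq.Xglobal} and \eqref{eq.heat}, the last integral belongs to
$\G_++\O(\ip t^{1/2-\delta_0}\mathsf b(t)\log\ip t)$. This proves the first
claim.

Next take $v_s=e^{s\bA}u^x_t$ on $[-S,0]$. Since $\ker\bA=\{0\}$, we have
$\|v_{-S}\|+\sqrt S\|\nabla v_{-S}\|\to0$ as $S\to\infty$. By
\eqref{eq.Xapriori}, the boundary term at $-S$ tends to zero in $L^2$. Thus
\[
\eb_0[u^x_t]=\int_0^\infty X_{-r}\big(p^x_{r+t}-p^x_r\big)\dd r .
\]
By \eqref{eq.heat},
$\|\nabla(p^x_{r+t}-p^x_r)\|\le C\min(1,t/\ip r)\ip r^{-1}\mathsf b(r)$. So
\eqref{eq.Xglobal} shows that the integral belongs to
$\G_-+\O(\ip t^{1/2-\delta_0}\mathsf b(t))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.strong}]
Let $\mathsf P$ be the orthogonal projection onto $\G$.
Proposition~\ref{prop.rep} gives
$(1-\mathsf P)\Gamma_t(x)=\O(\ip t^{\beta-\delta})$. Let $Y'$ be an independent
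centered Gaussian field with the covariance of
$(1-\mathsf P)\tau_xf(\eta_s)$. Let $Y$ be a measurable version of the
$L^2$-continuous field $\mathsf P\tau_xf(\eta_s)+Y'_s(x)$, and put
$G_t(x):=\int_0^tY_s(x)\dd s$. This field is Gaussian. By orthogonality, it has
the covariance of $\Gamma$. Moreover,
\[
\Gamma_t(x)-G_t(x)=(1-\mathsf P)\Gamma_t(x)-\int_0^tY'_s(x)\dd s
=\O\big(\ip t^{\beta-\delta}\big),
\]
because the last integral is Gaussian with the same variance as
$(1-\mathsf P)\Gamma_t(x)$. On a unit time interval, both $\Gamma$ and $G$
oscillate by $\O(1)$. A union bound over integer times gives \eqref{eq.strong},
with a smaller $\delta$. The almost sure statement follows from the
Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.BE}]
By the spectral theorem, for every local $v$,
\[
\var\Gamma_t(x)\ge ct\,\ip{\tau_xf,(t^{-1}-\L)^{-1}\tau_xf}
\ge\frac{ct\,\ip{\tau_xf,v}^2}{t^{-1}\|v\|^2+\En(v)} .
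\]
Take $v=\tau_xf$ if $\beta=1/2$. If $\beta=3/4$, take $v=\eb[u]$ with
$u(y)=\min\{1,(2-|y-x|/\sqrt t)_+\}$, so that $\ip{\tau_xf,v}=\chi f_1$ for
large $t$. In both cases $\var\Gamma_t(x)\ge ct^{2\beta}$. By
\eqref{eq.strong}, the probability in question lies between
$1-\Phi(z+Ct^{-\delta})-Ce^{-t^\delta}$ and
$1-\Phi(z-Ct^{-\delta})+Ce^{-t^\delta}$. This gives the claim with $\delta/3$
in place of $\delta$.
\end{proof}

\section{Extremes for homogeneous rates}\label{sec.ext}

In this section and the next, the rates are homogeneous.

\subsection{The covariance}

\begin{lemma}\label{lem.symbol}
The operator $\bA$ is a Fourier multiplier. On $[-\pi,\pi]^d$, its symbol
satisfies $\lambda(\xi)\asymp|\xi|^2$ and
$\lambda(\xi)=\xi\cdot\DD\xi+O(|\xi|^{2+\delta})$.
\end{lemma}

\begin{proof}
The operator $\ba$ commutes with translations. So it has a Hermitian
$d\times d$ symbol $\hat\ba(\xi)$, with $c_-\le\hat\ba\le c_+$. Average the
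maps of Proposition~\ref{prop.corr} over all translations of the partition. By
convexity, \eqref{eq.FDrate} still holds. The symbol of the averaged $\ba_L$ is
a bounded trigonometric polynomial of degree at most $CL$. It is
$CL$-Lipschitz by Bernstein's inequality, and it is within $CL^{-\alpha}$ of
$\hat\ba$. As $L$ is arbitrary, $\hat\ba$ is H\"older continuous. The matrix
$\hat\ba(0)$ is real, and it remains to show that it equals $\DD$.

Fix $z\in\R^d$. Let $a^N$ equal $z_k$ on the bonds $\{y,y+e_k\}$ with
$y\in\La_N$, and zero elsewhere. Then
$|\La_N|^{-1}\Q_*(a^N)\to\chi\,z\cdot\hat\ba(0)z$. For local $v$, the quantity
$|\La_N|^{-1}\Q(a^N,\sum_{y\in\La_N}\tau_y\Pi v)$ converges to the functional
in \eqref{eq.D}, because the parts of $v$ of degree zero and one do not
contribute to it. This gives $\hat\ba(0)\le\DD$. Now take
$v=\sum_kz_k\psi_{\{0,e_k\}}$, with the averaged correctors. Then
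\eqref{eq.FDrate} gives $\DD\le\hat\ba(0)+CL^{-2\alpha}$ for every $L$.
\end{proof}

Write $p_s:=p^0_s$, $u_t:=u^0_t$ and
$\mathsf p_s(x):=((4\pi s)^d\det\DD)^{-1/2}e^{-x\cdot\DD^{-1}x/4s}$. By
Lemma~\ref{lem.symbol} and Fourier inversion,
\begin{equation}\label{eq.lclt}
\|p_s\|\le C\ip s^{-d/4},\qquad
\sup_x|p_s(x)-\mathsf p_s(x)|\le Cs^{-d/2-\delta}\quad\text{for }s\ge1 .
\end{equation}
Put $k_T(x):=T^{-1}\cov(\Gamma_T(0),\Gamma_T(x))$.

\begin{proposition}\label{prop.cov}
Assume that $\deff\ge3$ or $(d,\deg f)=(2,1)$. There is a function $k_*$ with
$|k_*(x)|\le C(1+|x|)^{-\delta}$ such that, uniformly in $x\in\Z^d$ and
$T\ge2$,
\[
k_T(x)=k_*(x)+O(T^{-\delta})+
\begin{cases}0&\text{if }\deff\ge3,\\[2pt]
\displaystyle\sigma^2\int_1^T\Big(1-\frac sT\Big)
e^{-x\cdot\DD^{-1}x/4s}\frac{\mathrm ds}s&\text{if }(d,\deg f)=(2,1).
\end{cases}
\]
\end{proposition}

\begin{proof}
Let $C_T(x):=Tk_T(x)=2\int_0^T(T-s)\ip{f,e^{s\L}\tau_xf}\dd s$. Put
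$H_T:=\int_0^Te^{s\L}f\dd s$, so that $H_T(\eta_0)=\E[\Gamma_T(0)\mid\eta_0]$.
Reversibility gives
\begin{equation}\label{eq.add}
C_{T+S}(x)-C_T(x)-C_S(x)=2\ip{H_T,\tau_xH_S}.
\end{equation}
Since $\G_+$ is independent of $\eta_0$, Proposition~\ref{prop.rep} yields
$\|H_T-f_1\eb[u_T]\|\le C\ip T^{1/2-\delta}$.

If $\deff\ge3$, then $f_1=0$ or $d\ge3$. So \eqref{eq.lclt} gives
$\|H_T\|\le C\ip T^{1/2-\delta}$, and we put $\bar C_T:=0$. In the planar case
$\|u_T\|\le C\ip T^{1/2}$, and we put
$\bar C_T(x):=2\chi f_1^2\int_0^T(T-s)p_s(x)\dd s$. This function satisfies
\eqref{eq.add} with $f_1\eb[u_T]$ in place of $H_T$. In both cases,
$R_T:=C_T(x)-\bar C_T(x)$ obeys
\[
|R_{T+S}-R_T-R_S|\le C\ip{T+S}^{1-\delta},
\]
uniformly in $x$. Taking $S=T$ and iterating, we see that
$\lim_j2^{-j}R_{2^jT}$ exists and is within $C\ip T^{1-\delta}$ of $R_T$. This
limit is additive and locally bounded in $T$, hence linear. Thus $R_T/T$
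converges at rate $T^{-\delta}$ to a bounded function of $x$, uniformly in $x$.

In the planar case, \eqref{eq.lclt} shows that $\bar C_T(x)/T$ equals the
integral in the statement, plus a bounded function of $x$, plus
$O(T^{-\delta})$. This proves the expansion with a bounded $k_*$. Finally, take
$T=|x|^{1/2}$. By the finite speed of propagation in the graphical
construction, $|k_T(x)|\le Ce^{-c|x|}$. The integral obeys the same bound.
Hence $|k_*(x)|\le C|x|^{-\delta/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.max}}
Let $\varphi^G_N:=G_{N^2}/(\sqrt2\sigma N)$. By Theorem~\ref{thm.strong},
$\max_{\square_N}|\varphi_N-\varphi^G_N|\to0$ in probability. The two fields
have the same variance, and the limit law in (1) is continuous. So it suffices
to prove both parts for $\varphi^G_N$. This field is stationary, with
covariance $\mathsf k_N(x):=k_{N^2}(x)/(2\sigma^2)$.
Proposition~\ref{prop.cov} gives three properties:
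\begin{enumerate}
\item[(a)] $|\mathsf k_N(x)-\log N+\log(|x|\vee1)|\le C$ for $|x|\le N$;
\item[(b)] $\mathsf k_N(x)-\log N$ converges for each fixed $x$;
\item[(c)] $\mathsf k_N(x)-\mathsf K(x/N)\to0$ uniformly on
$\eps N\le|x|\le N$, for each $\eps>0$.
\end{enumerate}

\step{The maximum.}
We use \cite[Theorems~1.3 and~1.4]{DRZ}. For a stationary centered Gaussian
field on $\square_N\subset\Z^d$, their assumptions (A.0) and (A.1) follow from
(a), and (A.2) follows from (b). Their assumption (A.3) follows from (c) and
the continuity of $\mathsf K$ away from $0$. Their conclusion is that the
maximum, minus $\sqrt{2d}\log N-\frac3{2\sqrt{2d}}\log\log N$, converges in
law. The limit has distribution function
$y\mapsto\E\exp(-\mathcal Ze^{-\sqrt{2d}\,y})$, with $\mathcal Z$ a positive
random variable. For $d=2$ this is part (1).

\step{The chaos.}
We use \cite[Theorem~25]{Sha} in the following form. Suppose that Gaussian
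fields on $[0,1]^2$ are obtained by applying strongly convergent operators to
one white noise. Suppose also that their covariance kernels converge in
measure to that of the limit field, and that the total masses of their
normalized exponentials are uniformly integrable. Then these exponentials
converge in probability to the multiplicative chaos of the limit field.

View $\varphi^G_N$ as a piecewise constant field on $[0,1]^2$. By (a), its
covariance kernel $\mathsf K_N$ satisfies
\begin{equation}\label{eq.dom}
|\mathsf K_N(z,z')|\le C+\log\frac1{|z-z'|\vee N^{-1}} .
\end{equation}
By (c), it converges to $\mathsf K(z-z')$ off the diagonal, hence also in
$L^2$. The square roots of the associated operators therefore converge in norm,
and we realize all the fields by applying them to one white noise. By
\eqref{eq.dom} and Kahane's convexity inequality, the total masses are
dominated in convex order by those of a standard log-correlated field cut off
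at scale $1/N$, times a fixed lognormal factor. For $\gamma<2$, the latter are
bounded in $L^p$ for some $p>1$ \cite{Kah}. This gives uniform integrability
and proves part (2). \qed

\subsection{Proof of Theorem~\ref{thm.gumbel}}
For $x\ne0$, the local functions $f\pm\tau_xf$ are nonzero. By the spectral
theorem,
\[
2\big(k_T(0)\pm k_T(x)\big)=T^{-1}\var\int_0^T(f\pm\tau_xf)\dd s
\]
is positive and nondecreasing in $T$. Hence $|k_*(x)|<k_*(0)=\mathsf v^2$. By
Proposition~\ref{prop.cov}, there is $\varrho_*<1$ such that, for large $N$,
the correlations of $G_{N^2}$ satisfy
$|\varrho_N(x)|\le\min(\varrho_*,C|x|^{-\delta})$ for $0<|x|\le N$.

Let $z_n$ be the level in the statement, so that $e^{-z_n^2}\le C_yn^{-2}\log n$.
Normalize $G_{N^2}$ to have variance one. The normal comparison lemma
\cite[Theorem~4.2.1]{LLR} bounds the difference between $\Phi(z_n)^n$ and the
probability that this field stays below $z_n$ on $\square_N$ by
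\[
C'n\sum_{0<|x|\le N}|\varrho_N(x)|\exp\Big(-\frac{z_n^2}{1+|\varrho_N(x)|}\Big),
\]
where $C'$ depends on $\varrho_*$. The terms with $|x|\le N^\eps$ contribute
$O(n^{1+\eps-2/(1+\varrho_*)}\log n)$, which tends to zero for small $\eps$.
The others contribute $O(N^{-\eps\delta}\log n)$. Also
$\Phi(z_n)^n\to\exp(-e^{-y})$. Finally, the coupling error
$\max_{\square_N}|\Gamma_{N^2}-G_{N^2}|/N$ and the difference
$k_{N^2}(0)-\mathsf v^2$ are polynomially small in $N$. They do not affect the
limit. \qed

\section{The exceptional case \texorpdfstring{$d=1$, $\deg f=2$}{d=1, deg f=2}}
\label{sec.fail}

\begin{proof}[Proof of Theorem~\ref{thm.fail}]
Let $N$ run through the powers of two, and put
$\mathcal A_N:=N^{-2}\sum_{x\in\square_N}\Gamma_{N^2}(x)$. We show that
$\mathcal A_N=\O(1)$ and $\liminf_N|\E\mathcal A_N^3|>0$. Then no subsequential
limit of $\mathcal A_N$ is a centered Gaussian variable, and the theorem
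follows.

\step{Step 1: reduction to macroscopic scales.}
The flux for $Q_{n,K}-Q_{n,2K}$ in Lemma~\ref{lem.mono} is carried by $CK$
bonds. Average it over the translations by $x\in\square_N$. By the
Cauchy--Schwarz inequality, the averaged flux satisfies
$\sum_bF_b^2=\O(K^{3-n}/N)$. By Lemma~\ref{lem.LZ}, its contribution to
$\mathcal A_N$ is $\O((K^{3-n}/N)^{1/2}+K^{1/2}/N)$. In the same way, the
function $g_1$ in \eqref{eq.fdec} contributes $\O(N^{-1/2})$.

Let $\eps\le1$ be a power of two. Sum over the dyadic scales up to $\eps N$ for
$n=2$, and up to $N$ for $n\ge3$, where $Q_{n,N}=\O(N^{-3/2})$. This gives
\begin{equation}\label{eq.Aeps}
\mathcal A_N=f_2\mathcal A_{N,\eps}+\O\big(\sqrt\eps+N^{-1/2}\log N\big),
\qquad
\mathcal A_{N,\eps}:=\frac1{N^2}\sum_{x\in\square_N}
\int_0^{N^2}\tau_xQ_{2,\eps N}\dd s .
\end{equation}
Since $Q_{2,N}=\O(N^{-1})$, the choice $\eps=1$ shows that
$\mathcal A_N=\O(1)$.

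\step{Step 2: the density field.}
Put $\mathcal Y^N_s(\psi):=N^{-1/2}\eb_{sN^2}[\psi(\cdot/N)]$. We need the
equilibrium fluctuation theorem \cite{Fun}, which can be read off from
Section~\ref{sec.couple}. The estimate \eqref{eq.Xglobal} does not involve $f$,
so we may use the coupling built for $\eb(0)$. Let $\psi$ be smooth with
compact support, and put $u:=\psi(\cdot/N)$. Lemma~\ref{lem.symbol} gives
$\|\nabla u\|\le C_\psi N^{-1/2}$ and
$\|\nabla\bA e^{-r\bA}u\|\le C_\psi N^{-5/2}$. Apply \eqref{eq.duhamel} with
$v_s=e^{-(t-s)\bA}u$ and use \eqref{eq.Xglobal}. For $t\le N^2$, we find
\[
\eb_t[u]-\eb_0[e^{-t\bA}u]\in\G_++\O\big(C_\psi N^{1/2-2\delta_0}\big).
\]
The variables $N^{-1/2}\eb_0[e^{-t\bA}u]$ satisfy Lindeberg's central limit
theorem and are independent of $\G_+$. By stationarity and
Lemma~\ref{lem.symbol}, the finite-dimensional distributions of $\mathcal Y^N$
converge to those of the centered Gaussian field with covariance
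$\chi\int\psi\,(\mathsf p_{|s-s'|}*\psi')$. Since
$\eb[u]=\O(\|u\|)$, all moments converge, and the convergence extends to
indicators of intervals.

\step{Step 3: the third moment.}
Let $\iota^j_z:=\eps^{-1}\mathbf 1_{z+\eps[4^j,4^j+1)}$. Then
\[
\mathcal A_{N,\eps}=\int_0^1\frac1N\sum_{x\in\square_N}
\mathcal Y^N_s(\iota^1_{x/N})\,\mathcal Y^N_s(\iota^2_{x/N})\dd s .
\]
By Step 2, $\E\mathcal A_{N,\eps}^3$ converges to a sum over Wick pairings.
Every term is nonnegative, because the heat kernel and the test functions are.
Keep one cyclic pairing and apply Fatou's lemma. With indices modulo $3$,
\[
\liminf_{\eps\to0}\lim_{N\to\infty}\E\mathcal A_{N,\eps}^3
\ge\chi^3\int_{[0,1]^6}\prod_{j=1}^3
\mathsf p_{|s_j-s_{j+1}|}(z_j-z_{j+1})\dd s\dd z>0 .
\]
By \eqref{eq.Aeps},
$\limsup_N|\E\mathcal A_N^3-f_2^3\,\E\mathcal A_{N,\eps}^3|\le C\sqrt\eps$.
Since $f_2\ne0$, taking $\eps$ small completes the proof.
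\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} R.~Bauerschmidt and M.~Hofstetter. Maximum and coupling of the
sine-Gordon field. \emph{Ann. Probab.} 50, 2022.

\bibitem{BP} I.~Berkes and W.~Philipp. Approximation theorems for independent
and weakly dependent random vectors. \emph{Ann. Probab.} 7, 1979.

\bibitem{Bol} E.~Bolthausen. Exact convergence rates in some martingale central
limit theorems. \emph{Ann. Probab.} 10, 1982.

\bibitem{Bur} D.~L. Burkholder. Distribution function inequalities for
martingales. \emph{Ann. Probab.} 1, 1973.

\bibitem{CLR} P.~Caputo, T.~M. Liggett and T.~Richthammer. Proof of Aldous'
spectral gap conjecture. \emph{J. Amer. Math. Soc.} 23, 2010.

\bibitem{DPRZ} A.~Dembo, Y.~Peres, J.~Rosen and O.~Zeitouni. Thick points for
planar Brownian motion and the Erd\H os--Taylor conjecture on random walk.
\emph{Acta Math.} 186, 2001.

\bibitem{DRZ} J.~Ding, R.~Roy and O.~Zeitouni. Convergence of the centered
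maximum of log-correlated Gaussian fields. \emph{Ann. Probab.} 45, 2017.

\bibitem{Fun} T.~Funaki. Equilibrium fluctuations for lattice gas. In
\emph{It\^o's Stochastic Calculus and Probability Theory}. Springer, 1996.

\bibitem{FGW} T.~Funaki, C.~Gu and H.~Wang. Quantitative homogenization and
hydrodynamic limit of non-gradient exclusion process. arXiv:2404.12234.

\bibitem{GK1} B.~Gess and V.~Konarovskyi. A quantitative central limit theorem
for the simple symmetric exclusion process. arXiv:2408.01238.

\bibitem{GK2} B.~Gess and V.~Konarovskyi. Higher-order Gaussian approximations
on path space for the simple symmetric exclusion process. arXiv:2610.13308.

\bibitem{GGM} A.~Giunti, C.~Gu and J.-C. Mourrat. Quantitative homogenization
of interacting particle systems. \emph{Ann. Probab.} 50, 2022.

\bibitem{GJ} P.~Gon\c calves and M.~Jara. Scaling limits of additive
functionals of interacting particle systems. \emph{Comm. Pure Appl. Math.} 66,
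2013.

\bibitem{GJS} P.~Gon\c calves, M.~Jara and M.~Simon. Second order
Boltzmann--Gibbs principle for polynomial functions and applications.
\emph{J. Stat. Phys.} 166, 2017.

\bibitem{GMN} C.~Gu, J.-C. Mourrat and M.~Nitzschner. Quantitative equilibrium
fluctuations for interacting particle systems. arXiv:2401.10080.

\bibitem{GY} C.~Gu and L.~Yang. Relaxation to equilibrium of conservative
dynamics II: non-gradient exclusion processes. arXiv:2509.20797.

\bibitem{GYZ} C.~Gu, L.~Yang and L.~Zhao. Scaling limit of additive functionals
for reversible non-gradient exclusion process: critical cases.
arXiv:2606.13442.

\bibitem{Hit} P.~Hitczenko. Best constants in martingale version of Rosenthal's
inequality. \emph{Ann. Probab.} 18, 1990.

\bibitem{Kah} J.-P. Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math.
Qu\'ebec} 9, 1985.

\bibitem{Kip} C.~Kipnis. Fluctuations des temps d'occupation d'un site dans
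l'exclusion simple sym\'etrique. \emph{Ann. Inst. H. Poincar\'e Probab.
Statist.} 23, 1987.

\bibitem{KV} C.~Kipnis and S.~R.~S. Varadhan. Central limit theorem for
additive functionals of reversible Markov processes and applications to simple
exclusions. \emph{Comm. Math. Phys.} 104, 1986.

\bibitem{Kna} S.~Knabe. Energy gaps and elementary excitations for certain
VBS-quantum antiferromagnets. \emph{J. Stat. Phys.} 52, 1988.

\bibitem{LLR} M.~R. Leadbetter, G.~Lindgren and H.~Rootz\'en. \emph{Extremes
and Related Properties of Random Sequences and Processes}. Springer, 1983.

\bibitem{LZ} T.~J. Lyons and W.~Zheng. A crossing estimate for the canonical
process on a Dirichlet space and a tightness result. \emph{Ast\'erisque}
157--158, 1988.

\bibitem{PB} A.~Pengel and J.~Bierkens. Strong invariance principles for
ergodic Markov processes. arXiv:2111.12603.

\bibitem{QJS} J.~Quastel, H.~Jankowski and J.~Sheriff. Central limit theorem
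for zero-range processes. \emph{Methods Appl. Anal.} 9, 2002.

\bibitem{Set} S.~Sethuraman. Central limit theorems for additive functionals of
the simple exclusion process. \emph{Ann. Probab.} 28, 2000.

\bibitem{SX} S.~Sethuraman and L.~Xu. A central limit theorem for reversible
exclusion and zero-range particle systems. \emph{Ann. Probab.} 24, 1996.

\bibitem{Sha} A.~Shamov. On Gaussian multiplicative chaos. \emph{J. Funct.
Anal.} 270, 2016.

\bibitem{Str} V.~Strassen. Almost sure behavior of sums of independent random
variables and martingales. In \emph{Proc. Fifth Berkeley Symp. Math. Statist.
Probab.}, 1967.

\bibitem{Wid} K.-O. Widman. H\"older continuity of solutions of elliptic
systems. \emph{Manuscripta Math.} 5, 1971.

\bibitem{XZ} T.~Xu and L.~Zhao. Nonequilibrium fluctuations for the occupation
time of the SSEP in $d\ge2$. arXiv:2512.09424.

\end{thebibliography}
\end{document}
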